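\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rb}{\overline{\rho}}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fil}{fil}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{tio}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
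\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Constructing division algebras with $\PSL_2(\F_\ell)$-maximal subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that $\PSL_2(\F_\ell)$ is $\Q$-admissible, as Schacher's conjecture predicts, for all primes $\ell\equiv\pm1 \pmod{12}$ outside a set of density zero. In particular, there are $\Q$-admissible simple groups with arbitrarily large Sylow $2$-subgroups. The fields come from weight three newforms with two tamely dihedral primes. We control their coefficient fields by raising the level of a CM form at the residual characteristic.

2020 \textit{Mathematics Subject Classification}. 12F12, 11F80, 11F33, 16K20.
\end{abstract}

\section*{Introduction}

A finite group is called \emph{$\Q$-admissible} if it is the Galois group over $\Q$ of a maximal subfield of a finite-dimensional division algebra with centre $\Q$. Schacher \cite{sch} translated this property into a refinement of the inverse Galois problem. His criterion reads as follows.

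\begin{tio}[Schacher]
A finite group $G$ is $\Q$-admissible if and only if there is a Galois extension $L/\Q$ with group $G$ such that, for each prime $t$ dividing $|G|$, the decomposition groups of at least two places of $\Q$ contain a Sylow $t$-subgroup of $G$.
\end{tio}

It follows that the Sylow subgroups of a $\Q$-admissible group are metacyclic, and Schacher's conjecture asserts the converse. Sonn \cite{son} proved it for solvable groups. The nonabelian simple groups it concerns are $A_7$, $M_{11}$ and groups $\PSL_2(\F_\ell)$, $\PSL_2(\F_{\ell^2})$ with $\ell$ an odd prime \cite{chs}. Several small ones were treated in \cite{fev}, \cite{als} and \cite{kon}.

Zywina \cite{zyw} showed that every $\PSL_2(\F_\ell)$ is a Galois group over $\Q$. Admissibility asks in addition for two ramified primes whose inertia groups grow with the power of $2$ in $\ell^2-1$. To our knowledge, no nonabelian simple group with a Sylow $2$-subgroup of order greater than $16$ was known to be $\Q$-admissible. Our main result puts no bound on this order.

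\begin{tio}
The group $\PSL_2(\F_\ell)$ is $\Q$-admissible for all primes $\ell\equiv\pm1\pmod{12}$ outside a set of density zero. For every $a\geq2$, there are infinitely many $\Q$-admissible simple groups whose Sylow $2$-subgroups have order $2^a$.
\end{tio}

We deduce it from Theorem \ref{grun}, which prescribes dihedral decomposition groups at any number of primes. This is not the whole conjecture for $\PSL_2(\F_\ell)$. We prove nothing for $\ell\equiv\pm5\pmod{12}$ (see Remark \ref{lim}), and we do not identify the primes of the exceptional set.

The decomposition groups are supplied by the tamely dihedral primes of Dieulefait and Wiese \cite{diw}, a variant of the good-dihedral primes of Khare and Wintenberger \cite{khw}. One newform with such primes can serve only those $\ell$ that have a prime of degree one in its twist invariant coefficient field. To reach almost all $\ell$, the fields of different newforms must be independent. Wiese \cite{wie} obtained such independence in level one from Maeda's conjecture; we obtain enough of it unconditionally, from ramification. We work in weight three and add to the level a prime $p$ with $a_p^2=-p$. By an argument going back to Shimura \cite{shi}, the real coefficient field can then have odd ramification index above $p$ only where the residual representation has a self-twist. We show that at these points the Hecke algebra is a discrete valuation ring. Hence the inertia group at $p$ has a bounded number of odd orbits, and this suffices for a second moment argument.

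The paper is organized as follows. Section 1 recalls what we need on modular Galois representations. In section 2 we fix the local types and list the CM forms having them. Section 3 gathers results on modular forms modulo $p$, which are applied in section 4 to raise the level. Section 5 contains a lemma on permutation groups. In the last two sections we find primes of degree one and prove the main results.

\paragraph*{Notation}
We view $\overline{\Q}$ inside $\C$ and write $\zeta_n=e^{2\pi i/n}$. For a number field $E$, its absolute Galois group is $G_E$. The decomposition and inertia groups at a finite place $w$ of $\overline{\Q}$ are $D_w$ and $I_w$; for a rational prime $v$ we write $D_v$ for one of the decomposition groups above it. We put $K=\Q(\zeta_3)$ and let $\chi$ be its quadratic character. For a series $h=\sum a_n(h)\qq^n$ we put $h\otimes\chi=\sum\chi(n)a_n(h)\qq^n$. The twist of a Galois representation $\rho$ by the $i$-th power of the cyclotomic character is $\rho(i)$. An orbit is \emph{odd} if its cardinality is odd. Densities are natural densities.

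%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Galois representations of weight three newforms}

Let $f=\sum a_n\qq^n$ be a newform of odd weight $j\geq3$ and nebentypus $\chi$. For each finite place $w$ of $\overline{\Q}$, Deligne's representation $\rho_{f,w}$ of $G_\Q$ has determinant $\chi(j-1)$, and has trace $a_t$ at the arithmetic Frobenius of almost every prime $t$. We write $\rb_{f,w}$ for its semisimplified reduction and $\rb^{\proj}_{f,w}$ for the associated projective representation.

By Carayol \cite{ca1}, the Weil--Deligne representation of $\rho_{f,w}$ at a prime $v$ not below $w$ corresponds to the local component of $f$ at $v$. In particular it is independent of $w$, its conductor is the $v$-part of the level, and $a_v=0$ if it is irreducible.

Suppose that $j=3$. Then $\overline{a_n}=\chi(n)a_n$ for $n$ prime to the level. If a prime $p\equiv2\pmod 3$ divides the level exactly once, then $f$ has no complex multiplication and
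\begin{equation}\label{ap}
a_p^2=\chi(p)p=-p
\end{equation}
by Theorem 4.6.17 of \cite{miy}.

\begin{theo}[Ribet]\label{rib}
Let $f$ be as above, without complex multiplication, and let $F_f$ be the field generated by the $a_n^2/\chi(n)$ with $n$ prime to the level. For all but finitely many primes $\ell$ and every place $\lambda$ above $\ell$, the image of $\rb^{\proj}_{f,\lambda}$ is conjugate to $\PSL_2(\F_\lambda)$ or $\PGL_2(\F_\lambda)$, where $\F_\lambda$ is the residue field of $F_f$ at $\lambda$.
\end{theo}
\begin{proof}
This follows from Theorem 3.1 of \cite{rib}; see Corollary 3.2 of \cite{diw}.
\end{proof}

\begin{lemm}\label{psl}
Let $f$ have weight three, and let $p\equiv2\pmod3$ be a prime dividing its level exactly once. The following holds for all but finitely many primes $\ell$. If $\lambda$ lies above $\ell$ and a Frobenius element $\sigma\in D_\lambda$ satisfies
\[
\sigma f\in\{f,f\otimes\chi\}\quad\mbox{and}\quad\sigma\sqrt p=\sqrt p,
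\]
then the image of $\rb^{\proj}_{f,\lambda}$ is conjugate to $\PSL_2(\F_\ell)$.
\end{lemm}
\begin{proof}
The element $\sigma$ fixes $F_f$, so $\F_\lambda=\F_\ell$. Let $t\neq\ell$ be a prime not dividing the level. The value of $\tr^2/\det$ at the Frobenius of $t$ is $a_t^2/(\chi(t)t^2)$. If $\chi(t)=1$, this is the square of $a_t/t$. If $\chi(t)=-1$, it is the square of $a_ta_p/(t\sqrt p)$, by (\ref{ap}). In both cases the square root is fixed by $\sigma$, so it reduces into $\F_\ell$. Thus $\tr^2/\det$ is a square in $\F_\ell$ on the whole image. This rules out $\PGL_2(\F_\ell)$ in Theorem \ref{rib}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dihedral types and forms with complex multiplication}\label{sec:2}

Until the end of section 6 we fix a positive multiple $m$ of $3$ and distinct primes
\[
q_1,\ldots,q_r\equiv 2m-1\pmod{6m}.
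\]
We put
\[
\Sigma=\{3,q_1,\ldots,q_r\},\qquad N=27\,q_1^2\cdots q_r^2,\qquad F=\Q(\zeta_{2m}+\zeta_{2m}^{-1}).
\]
No prime of $\Sigma$ splits in $K$. Let $\gamma=1-\zeta_3$. Then $\gamma^2=-3\zeta_3$ and $\gamma/\overline\gamma=-\zeta_3$. The image in $K^\times/\Q^\times$ of the group of $\Sigma$-units of $K$ is cyclic of order $6$, generated by $\gamma$.

For $q=q_i$, the group $K_q^\times/\Q_q^\times(1+q\cO_{K_q})$ is cyclic of order $q+1$. Choose a character $\varphi_q$ of it of order $2m$. As $(q+1)/2m$ is prime to $3$, we have $\varphi_q(\zeta_3)\neq1$. The group $K_3^\times/\Q_3^\times(1+3\cO_{K_3})$ is cyclic of order $6$, generated by $\gamma$. Define a character of it by $\varphi_3(\gamma)=\pm\zeta_3$, with the sign chosen so that
\begin{equation}\label{sign}
\prod_{v\in\Sigma}\varphi_v(\gamma)^3=-1.
\end{equation}
Each $\varphi_v(\gamma)$ is now a root of unity of order $3$ or $6$.

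We normalize class field theory so that uniformizers correspond to arithmetic Frobenius elements, and put $r_v=\Ind_{K_v}^{\Q_v}\varphi_v$. The conjugate of $\varphi_v$ is $\varphi_v^{-1}\neq\varphi_v$. So $r_v$ is an irreducible representation of $D_v$ with finite image, determinant $\chi$ and traces in $F$, and $r_v\otimes\chi\cong r_v$. Its conductor is the $v$-part of $N$. For $v=q_i$, its projective image is dihedral of order $2m$, and the projective image of inertia is cyclic of order $m$.

\begin{defi}
A newform $f$ of weight three and nebentypus $\chi$ has \emph{type $\varphi$} if $\rho_{f,w}|_{D_v}\cong r_v(1)$ for all $v\in\Sigma$ and all $w$ not above $v$.
\end{defi}

Such a form is tamely dihedral at each $q_i$ in the sense of \cite{diw}. The set of newforms of type $\varphi$ and a given level is stable under $G_F$ and under $f\mapsto f\otimes\chi$.

Let $\mathcal E$ be the set of $s=(s_v)\in\{\pm1\}^\Sigma$ such that
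\begin{equation}\label{good}
\prod_{v\in\Sigma}\varphi_v(\gamma)^{s_v}=\gamma/\overline\gamma,
\end{equation}
and let $J=|\mathcal E|$. Since $K$ has class number one, each $s\in\mathcal E$ determines an id\`ele class character of $K$, unramified outside $\Sigma$, with component $\varphi_v^{s_v}$ at $v\in\Sigma$ and $z\mapsto\overline z/z$ at infinity. Its theta series is
\[
g_s=\sum_{(\alpha)}\alpha^2\prod_{v\in\Sigma}\varphi_v(\alpha)^{-s_v}\,\qq^{\alpha\overline\alpha},
\]
where $(\alpha)$ runs over the ideals of $\cO_K$ prime to $\Sigma$. It is a newform of weight three, level $N$, nebentypus $\chi$ and type $\varphi$ (see Theorem 4.8.2 of \cite{miy}). Distinct $s$ give distinct forms.

\begin{lemm}\label{count}
The number $J$ is odd, and every $g_s$ has coefficients in $F$.
\end{lemm}
\begin{proof}
Write $\varphi_v(\gamma)=\pm\zeta_3^{e_v}$ with $e_v=\pm1$. By (\ref{sign}), condition (\ref{good}) says that $\sum s_ve_v\equiv1\pmod3$. This has $(2^{r+1}+(-1)^r)/3$ solutions, an odd number. The coefficients of $g_s$ lie in $\Q(\zeta_{2m})$, because $3$ divides $m$. They are real, because the terms of $(\alpha)$ and $(\overline\alpha)$ are complex conjugates.
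\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modular forms modulo $p$}

Let $p>N$ be a prime and $w$ a place of $\overline\Q$ above it, with residue field $\F=\overline\F_p$. Let $\cO$ be the ring of Witt vectors of $\F$. The absolute Galois group of its fraction field is identified with $I_w$.

For odd $j\geq3$, let $S_j\subset\F[[\qq]]$ be the reduction of the module of cusp forms of weight $j$, level $N$ and nebentypus $\chi$ with coefficients in $\cO$. It agrees with the corresponding space of Katz cusp forms, and $S_j\subset S_{j+p-1}$. The filtration $\fil(h)$ of a nonzero $h\in S_j$ is the least weight of a Katz form with expansion $h$; it is congruent to $j$ modulo $p-1$. Consider the operators
\[
\Theta h=\sum na_n(h)\qq^n,\qquad Uh=\sum a_{pn}(h)\qq^n,\qquad Vh=\sum a_n(h)\qq^{pn}.
\]
The operator $U$ preserves $S_j$, and $\Theta^{p-1}=1-VU$. We use the following standard facts (see \cite{kat} and Section 4 of \cite{gro}):
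\begin{equation}\label{fil}
\fil(Vh)=p\fil(h),\qquad \fil(\Theta h)\leq\fil(h)+p+1,
\end{equation}
where equality holds in the second relation if and only if $p\nmid\fil(h)$.

Let $\Lambda$ be the module of all $p$-new cusp forms of weight three, level $Np$ and nebentypus $\chi$ with coefficients in $\cO$. The next lemma uses the trace argument of Serre \cite{ser}.

\begin{lemm}\label{trace}
The reduction of $\Lambda$ is contained in $S_{2p+1}$.
\end{lemm}
\begin{proof}
It is enough to treat $f\in\Lambda$ with coefficients in $\Z$. Let $W=\left(\begin{smallmatrix}p&a\\Np&pb\end{smallmatrix}\right)$ with $pb-Na=1$. In weight $j$, the trace to level $N$ is
\[
\Tr(h)=h+p^{1-j/2}\,U(h|W).
\]
Let $\nu$ denote the least $p$-adic valuation of the coefficients of a series. Since $\Tr(f|W)=0$ and $f|W^2=\pm f$, we have $f|W=\pm p^{-1/2}Uf$. So $\nu(f|W)\geq-1/2$.

Put $G=E_{p-1}(z)-p^{p-1}E_{p-1}(pz)$, where $E_{p-1}$ is the level one Eisenstein series with constant term $1$. Then $G\equiv1\pmod p$ and
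\[
G|W=p^{(p-1)/2}\bigl(E_{p-1}(pz)-E_{p-1}(z)\bigr),
\]
so that $\nu(G|W)\geq(p+1)/2$. The form $fG^2$ has weight $2p+1$, and
\[
\nu\bigl(\Tr(fG^2)-fG^2\bigr)\geq1-\frac{2p+1}{2}-\frac12+(p+1)=1.
\]
Hence $f\equiv\Tr(fG^2)\pmod p$.
\end{proof}

\begin{lemm}\label{cart}
The operator $U$ maps $S_{p+2}$ onto $S_3$.
\end{lemm}
\begin{proof}
Let $\omega$ be the Hodge bundle on $X_1(N)$ over $\F_p$, so that cusp forms of weight $j$ are the sections of $\omega^{j-2}\otimes\Omega^1$. Let $\Phi$ be the Frobenius morphism. Tensoring the Cartier operator with $\omega$ gives a surjection
\[
\Phi_*(\omega^p\otimes\Omega^1)\rightarrow\omega\otimes\Omega^1,
\]
which acts as $U$ on expansions. Its kernel is a quotient of $\Phi_*\omega^p$, and $H^1(X_1(N),\omega^p)=0$. So the map is surjective on global sections. Now extend scalars to $\F$ and take $\chi$-eigenspaces.
\end{proof}

Let $\rb:G_\Q\rightarrow\GL_2(\F)$ be irreducible and unramified outside $Np$. For a Hecke module $M$, we write $M_{\rb}$ for the direct summand on which the operators $T_t$, $t\nmid Np$, have residual eigenvalues given by the traces of $\rb$. The method of the next proof is that of Ash and Stevens \cite{ast}; Khare \cite{kha} used it in a similar way to study congruences at $p$.

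\begin{lemm}\label{dim}
Assume that $\det\rb=\chi(2)$, and let $d=\dim(S_p)_{\rb(-1)}$. Then
\[
\dim(S_{p+2})_{\rb}=\dim(S_3)_{\rb}+d\qquad\mbox{and}\qquad\mathrm{rank}_{\cO}\,\Lambda_{\rb}=2d.
\]
\end{lemm}
\begin{proof}
The functor $A\mapsto H^1(\Gamma_1(N),A)_{\rb}$ is exact on finite-dimensional $\F[\GL_2(\F_p)]$-modules, because $\Gamma_1(N)$ is free and $H^0$ is Eisenstein. By the Eichler--Shimura isomorphism, its value on $\det^i\otimes\Sym^{j-2}$ has dimension $2\dim(S_j)_{\rb(-i)}$ for $(i,j)=(0,3)$, $(0,p+2)$ and $(1,p)$. In the Grothendieck group,
\[
\Sym^p=\Sym^1+\det\otimes\Sym^{p-2},
\]
which gives the first equality. Also
\[
\F[\mathbb P^1(\F_p)]\otimes\Sym^1=(1+\Sym^{p-1})\otimes\Sym^1=2\Sym^1+2\det\otimes\Sym^{p-2}.
\]
By Shapiro's lemma, the $\rb$-part of the cusp forms of weight three and level $Np$ has rank $2\dim(S_3)_{\rb}+2d$. The $p$-old forms account for the first term.
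\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Raising the level at the residual characteristic}

We need one result from deformation theory.

\begin{theo}[Weston]\label{wes}
Let $g$ be a newform of weight at least three and level $N$. For all but finitely many primes $p$ and every $w$ above $p$, one has $H^2(G_{Np},\ad\rb_{g,w})=0$, where $G_{Np}$ is the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$.
\end{theo}
\begin{proof}
This is the main theorem of \cite{wes}. It rests on the computation of adjoint Selmer groups by Diamond, Flach and Guo \cite{dfg}.
\end{proof}

\begin{defi}\label{aux}
A prime $p>N$ is \emph{auxiliary} if $p\equiv2\pmod3$ and the following hold at every $w$ above $p$.
\begin{enumerate}
\item For $v\in\Sigma$, the reduction $\overline r_v$ is irreducible, has the same conductor as $r_v$, and satisfies $H^1(D_v,\ad^0\overline r_v)=0$.
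\item Distinct newforms of weight three, level dividing $N$ and nebentypus $\chi$ have distinct residual representations.
\item The conclusion of Theorem \ref{wes} holds for every $g_s$.
\end{enumerate}
\end{defi}

All sufficiently large primes $p\equiv2\pmod3$ are auxiliary. For the first condition, note that $r_v$ has finite image, while the order of $v$ modulo $p$ tends to infinity with $p$. So for large $p$ neither $\ad^0\overline r_v$ nor $\ad^0\overline r_v(1)$ has invariants, and $H^1$ vanishes by local duality and the Euler characteristic formula.

In this section $p$ is an auxiliary prime and $w$ lies above it. Fix $s\in\mathcal E$. Let $\overline g\in S_3$ be the reduction of $g_s$, and put $\rb=\rb_{g_s,w}$. Then $\rb$ is irreducible of conductor $N$, and
\[
\overline g\otimes\chi=\overline g,\qquad U\overline g=0,\qquad\fil(\overline g)=3,\qquad(S_3)_{\rb}=\F\overline g.
\]
An eigenform of level $N$ or $Np$ with residual representation $\rb$ or $\rb(-1)$ is new at each $v\in\Sigma$, and its Galois representation is irreducible at $v$. So the Hecke operators at $v\in\Sigma$ vanish on all the localized spaces below.

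Put $P=(S_p)_{\rb(-1)}$. This space is stable under $U$, and under twisting by $\chi$ because $9$ divides $N$. By an \emph{eigenvector} in $P$ we mean an element, possibly zero, on which every $T_t$ with $t\nmid Np$ acts by the scalar $a_t(\overline g)/t$. Comparing coefficients, we see that an eigenvector $h$ satisfies
\begin{equation}\label{eig}
\Theta h=a_1(h)\,\overline g.
\end{equation}
The arguments that follow use the $\Theta$-cycles of Tate and Jochnowitz \cite{joc}.

\begin{lemm}\label{exact}
The sequence
\[
0\rightarrow P\stackrel{\Theta}{\longrightarrow}(S_{p+2})_{\rb}\stackrel{U}{\longrightarrow}(S_3)_{\rb}\rightarrow0
\]
is exact. In particular $P\neq0$, and an eigenvector $h\in P$ with $a_1(h)=0$ is zero.
\end{lemm}
\begin{proof}
By (\ref{fil}), $\Theta$ maps $S_p$ into $S_{p+2}$, and clearly $U\Theta=0$. Suppose that $\Theta$ is not injective on $P$. Then its kernel contains a nonzero eigenvector $h$. We have $h=Vu$, where $u=Uh$ is again an eigenvector in $P$. By (\ref{fil}), $\fil(u)=1$ and so $\fil(\Theta u)=p+2$. This contradicts (\ref{eig}).

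Thus $\Theta$ is injective, and exactness follows from Lemmas \ref{cart} and \ref{dim}. The last assertions follow from $U\overline g=0$ and from (\ref{eig}).
\end{proof}

\begin{lemm}\label{even}
Let $f\in S_{2p+1}$ satisfy $Uf=0$, $f\otimes\chi=f$ and $(T_t-a_t(\overline g))f\in\F\overline g$ for all primes $t\nmid Np$. Then $f\in\F\overline g$.
\end{lemm}
\begin{proof}
We have $\Theta^{p-1}f=f$. If $\fil(f)=2p+1$, then (\ref{fil}) gives $\fil(\Theta^if)=2p+1+i(p+1)$ for all $i\leq p-1$, which is impossible. So $f\in(S_{p+2})_{\rb}$.

By Lemma \ref{exact}, there are unique $h,h_0\in P$ with $\Theta h=f$ and $\Theta h_0=\overline g$. By uniqueness, both are fixed by twisting by $\chi$. Since $\chi(p)=-1$, we get $a_p(h)=a_p(h_0)=0$. Now $h_0$ is an eigenvector, so $Uh_0$ is an eigenvector with first coefficient zero. Hence $Uh_0=0$. The hypothesis on $f$ gives $(T_t-a_t(\overline g)/t)h\in\F h_0$. So $Uh$ is also an eigenvector with first coefficient zero, and $Uh=0$.

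It follows that $h=\Theta^{p-1}h=\Theta^{p-2}f$. If $\fil(f)=p+2$, then (\ref{fil}) gives
\[
\fil(h)=p+2+(p-2)(p+1)=p^2,
\]
whereas $h\in S_p$. Therefore $f\in(S_3)_{\rb}=\F\overline g$.
\end{proof}

The module $\Lambda_{\rb}$ is nonzero, by Lemmas \ref{dim} and \ref{exact}. After extending scalars, it is spanned by the newforms $f$ of weight three, level $Np$ and nebentypus $\chi$ with $\rb_{f,w}\cong\rb$. All of them have type $\varphi$. Indeed, $\rho_{f,w}(-1)|_{D_v}$ is a lift of $\overline r_v$ with determinant $\chi$, and by Definition \ref{aux} such a lift is unique up to isomorphism.

Let $\T$ be the $\cO$-algebra generated by all the Hecke operators $T_n$ on $\Lambda_{\rb}$. By (\ref{ap}) we have $T_p^2=-p$. So $\T$ is local, and its maximal ideal $\m$ satisfies $p\in\m^2$. The reduction of $T_n$ modulo $\m$ is $a_n(\overline g)$ for every $n$. Twisting by $\chi$ permutes the newforms above, and so defines an $\cO$-algebra involution $\tau$ of $\T$ with $\tau(T_n)=\chi(n)T_n$.

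\begin{theo}\label{dvr}
The ring $\T$ is a discrete valuation ring, and its rank over $\cO$ is twice an odd number.
\end{theo}
\begin{proof}
Since $p\in\m^2$, the dual of $\m/\m^2$ is the space $\mathcal D$ of $\cO$-derivations $\T\rightarrow\F$. Write $\mathcal D=\mathcal D^+\oplus\mathcal D^-$ for its decomposition under $\tau$. For $\delta\in\mathcal D$, put
\[
f_\delta=\sum\delta(T_n)\qq^n.
\]
By the duality between Hecke algebras and cusp forms, $f_\delta$ lies in the reduction of $\Lambda$. So $f_\delta\in S_{2p+1}$ by Lemma \ref{trace}. Moreover $a_1(f_\delta)=0$, and $(T_t-a_t(\overline g))f_\delta=\delta(T_t)\overline g$ for $t\nmid Np$.

Let $\delta\in\mathcal D^+$. Then $f_\delta\otimes\chi=f_\delta$. Also $\delta(T_p)=0$, and since $T_p\in\m$ this gives $Uf_\delta=0$. By Lemma \ref{even}, $f_\delta$ is a multiple of $\overline g$, hence zero. Thus $\mathcal D^+=0$.

To bound $\mathcal D^-$, we use the representation $G_{Np}\rightarrow\GL_2(\T)$ with Frobenius traces $T_t$ and determinant $\chi(2)$, which exists by \cite{ca2}. Each $\delta$ gives a first order deformation of $\rb$, and so a class $\kappa_\delta\in H^1(G_{Np},\ad^0\rb)$. If $\kappa_\delta=0$, then $\delta(T_n)=0$ for all $n$ prime to $p$, and therefore $f_\delta=\delta(T_p)V\overline g$. As $\fil(V\overline g)=3p>2p+1$, this forces $\delta=0$. So the linear map $\delta\mapsto\kappa_\delta$ is injective.

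The representation $\rb$ is induced from $K$. In a basis diagonalizing $\rb|_{G_K}$ we have $\ad^0\rb=\chi\oplus A$, where $A$ consists of the antidiagonal matrices. Twisting a deformation by $\chi$ acts on its class through conjugation by $\mathrm{diag}(1,-1)$. Hence $\mathcal D^-$ embeds in $H^1(G_{Np},A)$. The module $A$ has no invariants, its $H^2$ vanishes by Definition \ref{aux}, and complex conjugation acts on it with eigenvalues $1$ and $-1$. By Tate's global Euler characteristic formula, $\dim H^1(G_{Np},A)=1$.

So $\m$ is principal. As $\T$ has Krull dimension one, it is a discrete valuation ring. We have also shown that $\tau$ acts by $-1$ on $\m/\m^2$, and thus by $(-1)^i$ on $\m^i/\m^{i+1}$. Since $\tau(T_p)=-T_p$, the valuation $e$ of $T_p$ is odd. The rank of $\T$ is the valuation of $p=-T_p^2$, which is $2e$.
\end{proof}

The sign condition (\ref{sign}) ensures that the $g_s$ account for all residual self-twists.

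\begin{lemm}\label{self}
Let $f$ be a newform of type $\varphi$ and level $Np$. If $\rb_{f,w}\cong\rb_{f,w}\otimes\chi$, then $\rb_{f,w}\cong\rb_{g_s,w}$ for some $s\in\mathcal E$.
\end{lemm}
\begin{proof}
The representation $\rb_{f,w}(-1)$ is irreducible, because it is so at $3$. Hence it is induced from a character $\Psi$ of $G_K$, which we view as an id\`ele class character with values in $\F^\times$. It is trivial at infinity and unramified outside $\Sigma\cup\{p\}$. Its component at $v\in\Sigma$ is the reduction of $\varphi_v^{s_v}$ for some sign $s_v$.

By Lemma \ref{dim}, $\rb_{f,w}(-1)$ arises in weight $p$ and level $N$. By the theorems of Deligne and Fontaine (Theorems 2.5 and 2.6 of \cite{edi}), its inertial characters at $p$ are either trivial or the $(p-1)$-th powers of the two fundamental characters of level two. So on the units at $p$, the character $\Psi$ is either trivial or $u\mapsto(\overline u/u)^{\pm1}$ modulo $w$.

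In the first case, evaluating $\Psi$ at the principal id\`ele $\gamma$ gives $\prod\varphi_v(\gamma)^{s_v}\equiv1$. Cubing contradicts (\ref{sign}). In the second case, after replacing $\Psi$ by its conjugate if necessary, the exponent is $+1$. Evaluating at $\gamma$ then gives (\ref{good}) modulo $w$. Both sides are sixth roots of unity, so $s\in\mathcal E$. Finally, for $\alpha$ prime to $Np$, the value of $\Psi$ on the ideal $(\alpha)$ is the reduction of $(\alpha/\overline\alpha)\prod\varphi_v(\alpha)^{-s_v}$. This proves the lemma.
\end{proof}

Let $X_p$ be the set of pairs $\{f,f\otimes\chi\}$, where $f$ runs over the newforms of type $\varphi$ and level $Np$. The two members of a pair are distinct, by (\ref{ap}). The group $G_F$ acts on $X_p$, and every complex conjugation acts trivially.

\begin{prop}\label{odd}
The group $I_w$ has exactly $J$ odd orbits on $X_p$, and each of them is stable under $D_w\cap G_F$. In particular $|X_p|$ is odd.
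\end{prop}
\begin{proof}
An element of $I_w$ does not change $\rb_{f,w}$. Suppose that $\rb_{f,w}\not\cong\rb_{f,w}\otimes\chi$. Then an element of $I_w$ that fixes the pair $\{f,f\otimes\chi\}$ must fix $f$, and hence $a_p=\pm\sqrt{-p}$. The stabilizer of the pair thus lies in a subgroup of index two, and its orbit is even.

By Lemma \ref{self}, the remaining pairs are those congruent to one of the $J$ forms $g_s$, which are pairwise incongruent. By Theorem \ref{dvr}, the pairs congruent to a given $g_s$ form a single $I_w$-orbit, and it is odd. This orbit is stable under $D_w\cap G_F$ because $g_s$ has coefficients in $F$. The last assertion follows because $J$ is odd.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Permutation groups with few odd orbits}

The prime $p$ may also ramify in the coefficient fields of newforms of other levels. The next lemma gives independence up to an error that measures this ramification.

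\begin{lemm}\label{perm}
Let a finite group $H$ act transitively on sets $Y$ and $Y'$, with $|Y|$ odd. Let $I\subseteq H$ be a subgroup that has at most $J$ odd orbits on $Y$ and moves at most $b$ points of $Y'$. Then $H$ has at most $32J^2(b+1)$ orbits on $Y\times Y'$.
\end{lemm}
\begin{proof}
Put $n=|Y'|$. Every orbit on $Y\times Y'$ surjects onto $Y$, so it has density at least $1/n$. There are thus at most $n$ orbits, and we may assume $n\geq2(b+1)$. Put $u=\lfloor n/(2b+2)\rfloor$. Then
\[
\frac{ub}{n}\leq\frac12\qquad\mbox{and}\qquad\frac nu\leq4(b+1).
\]
Say that $y\in Y'$ \emph{separates} $x,x'\in Y$ if $(x,y)$ and $(x',y)$ lie in different orbits. Let $d(x,x')$ be the proportion of points of $Y'$ that separate them. This is an $H$-invariant pseudometric on $Y$.

Choose one point in each odd $I$-orbit on $Y$, and call these points marked. Let $y_1,\ldots,y_u\in Y'$ be arbitrary. Their pointwise stabilizer $H'$ has an odd orbit $A$ on $Y$. For at least half of the elements $h\in H$, all the points $h^{-1}y_i$ are fixed by $I$. For such an $h$ we have $hIh^{-1}\subseteq H'$. So the odd set $h^{-1}A$ is $I$-stable, and it contains a marked point. Averaging over $h$ gives $J|A|/|Y|\geq1/2$. No $y_i$ separates two points of $A$. Averaging over $y_1,\ldots,y_u$, we obtain
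\[
\frac{1}{|Y|^2}\sum_{x,x'\in Y}\bigl(1-d(x,x')\bigr)^u\geq\frac{1}{4J^2}.
\]

Let $R=\log(8J^2)/u$. The pairs with $d(x,x')>R$ contribute at most $1/(8J^2)$ to the left side. By transitivity, every closed ball of radius $R$ therefore has density at least $1/(8J^2)$ in $Y$. Take a maximal family of disjoint such balls. It has at most $8J^2$ centres $z_i$, and every point of $Y$ is within $2R$ of a centre.

By averaging, there is $y\in Y'$ such that the orbits of the points $(z_i,y)$ cover all of $Y\times\{y\}$ except for a proportion at most $2R$. As $H$ is transitive on $Y'$, they cover the same proportion of $Y\times Y'$. So there are at most $2Rn$ other orbits, and the total is at most
\[
8J^2+8(b+1)\log(8J^2)\leq32J^2(b+1).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Primes of degree one in coefficient fields}

In this section the implied constants depend only on $N$. For an auxiliary prime $t$, let $\mathcal N_t$ be the $G_\Q$-set of all newforms of weight three, level $Nt$ and nebentypus $\chi$. For a prime $p$, let $b(p,t)$ be the number of elements of $\mathcal N_t$ moved by an inertia group at $p$.

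\begin{lemm}\label{disc}
We have $|\mathcal N_t|\ll t$ and $\sum_{p>t}b(p,t)\ll t$.
\end{lemm}
\begin{proof}
The newforms are linearly independent, and a cusp form of weight three and level $Nt$ is determined by its first $O(t)$ coefficients. So $D=|\mathcal N_t|\ll t$, and there are indices $n_1,\ldots,n_D\ll t$ such that $\Delta=\det(a_{n_i}(f))_{i,f}\neq0$. Deligne's bound gives $|a_n(f)|\leq n^2$, whence $\log|\Delta^2|\ll t\log t$.

The number $\Delta^2$ is a rational integer, divisible by the discriminant of the \'etale $\Q$-algebra attached to $\mathcal N_t$. The exponent of $p$ in this discriminant is at least $\sum(|O|-1)$, where $O$ runs over the orbits of an inertia group at $p$. That sum is at least $b(p,t)/2$. Hence $\sum_pb(p,t)\log p\ll t\log t$.
\end{proof}

Let $\Q^{\mathrm{tr}}$ be the maximal totally real extension of $\Q$, and let $\mu$ be the Haar probability measure on $\mathcal G=\Gal(\Q^{\mathrm{tr}}/F)$. This group acts on every $X_p$. Let $\mathcal U\subseteq\mathcal G$ be the open set of elements that fix $\sqrt p$ and a point of $X_p$, for at least one auxiliary prime $p$.

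\begin{prop}\label{full}
We have $\mu(\mathcal U)=1$.
\end{prop}
\begin{proof}
Let $M$ be a totally real finite Galois extension of $\Q$ containing $F$. Let $H=\Gal(\Q^{\mathrm{tr}}/M)$, and let $C=\sigma_0H$ be a coset in $\mathcal G$. We first show that
\begin{equation}\label{cell}
\mu(\mathcal U\cap C)\geq\frac{\mu(C)}{128J^2}.
\end{equation}

Let $\mathcal P$ be the set of auxiliary primes $p$, unramified in $M$, whose Frobenius in $M$ at some place $w$ is $\sigma_0|_M$. Since $M$ is real, it is linearly disjoint from $K$. So $\mathcal P$ has positive density by Chebotarev's theorem, and $\sum_{p\in\mathcal P}1/p$ diverges.

Let $p\in\mathcal P$, with $w$ as above. Then $D_w\subseteq G_F$, and $I_w$ maps into $H$. As $|X_p|$ is odd, we can choose an odd $H$-orbit $Y_p\subseteq X_p$. It contains an odd $I_w$-orbit, which is $D_w$-stable by Proposition \ref{odd}. Since $H$ is normal, $Y_p$ is stable under $D_w$, and hence under $\sigma_0$.

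Put $Z_p=Y_p\times\{\pm\sqrt p\}$. The stabilizer of a point of $Y_p$ has odd index in $H$, and $\sqrt p\notin M$. So $H$ is transitive on $Z_p$. Let $n_p(\sigma)$ be the number of fixed points of $\sigma\in C$ on $Z_p$. If $n_p(\sigma)>0$, then $\sigma\in\mathcal U$.

Write $\mathbb E$ for the mean over $C$.\ The mean number of fixed points on a $\sigma_0$-stable $H$-set is the number of its $H$-orbits that are stable under $\sigma_0$. Therefore
\[
\mathbb E[n_p]=1\qquad\mbox{and}\qquad\mathbb E[n_p^2]\leq|Z_p|\ll p.
\]
For $t<p$ in $\mathcal P$, the product $n_pn_t$ is at most four times the number of fixed points on $Y_p\times Y_t$. The group $I_w$ has at most $J$ odd orbits on $Y_p$, and moves at most $b(p,t)$ points of $Y_t$. Lemma \ref{perm}, applied to a finite quotient of $H$, gives
\[
\mathbb E[n_pn_t]\leq128J^2\bigl(b(p,t)+1\bigr).
\]

Let $B=\sum n_p/p$ and $L=\sum1/p$, both sums being over $p\in\mathcal P$ with $p\leq x$. Then $\mathbb E[B]=L$. By Lemma \ref{disc}, summing over the same range,
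\[
\sum_{t<p}\frac{b(p,t)}{pt}\leq\sum_t\frac{1}{t^2}\sum_{p>t}b(p,t)\ll L.
\]
Hence $\mathbb E[B^2]\leq128J^2L^2+O(L)$. By the Cauchy--Schwarz inequality, $B$ is nonzero on a proportion at least $L^2/\mathbb E[B^2]$ of $C$. Letting $x$ tend to infinity proves (\ref{cell}).

Now let $\mathcal V$ be the complement of $\mathcal U$. Summing (\ref{cell}) over the cosets that meet $\mathcal V$ gives
\[
\mu(\mathcal V)\leq\Bigl(1-\frac{1}{128J^2}\Bigr)\mu(\mathcal VH).
\]
The set $\mathcal V$ is closed, so $\mu(\mathcal VH)$ tends to $\mu(\mathcal V)$ as $M$ grows. Since $J$ does not depend on $M$, we conclude that $\mu(\mathcal V)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Admissibility of $\PSL_2(\F_\ell)$}

\begin{theo}\label{grun}
Let $m$ be a positive multiple of $3$, and let $q_1,\ldots,q_r$ be distinct primes congruent to $2m-1$ modulo $6m$. For all primes $\ell\equiv\pm1\pmod{2m}$ outside a set of density zero, there is a Galois extension of $\Q$ with group $\PSL_2(\F_\ell)$ such that
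\begin{enumerate}
\item at each $q_i$, the decomposition group is dihedral of order $2m$ and the inertia group is cyclic of order $m$, and
\item at most one prime other than $3,q_1,\ldots,q_r$ and $\ell$ is ramified.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\varepsilon>0$. By Proposition \ref{full}, finitely many auxiliary primes already contribute a subset $\mathcal U_0\subseteq\mathcal U$ of measure greater than $1-\varepsilon$. This subset is the preimage of a union of conjugacy classes in a finite quotient of $\mathcal G$.

The primes $\ell\equiv\pm1\pmod{2m}$ are those that split completely in $F$. By Chebotarev's theorem over $F$, all of them outside a set of upper density at most $\varepsilon$ have a place $\lambda$ whose Frobenius lies in $\mathcal U_0$. That Frobenius fixes $\sqrt p$ and a pair $\{f,f\otimes\chi\}\in X_p$, where $p$ and $f$ belong to a finite list.

We discard the finitely many $\ell$ that divide $2mN$ or are excluded by Lemma \ref{psl} for a form in this list. Then $\rb^{\proj}_{f,\lambda}$ cuts out an extension with group $\PSL_2(\F_\ell)$, unramified at the primes not dividing $Np\ell$. Its restriction to $D_{q_i}$ is the projective reduction of $r_{q_i}$. The image of $r_{q_i}$ has order prime to $\ell$, so the decomposition and inertia groups are those described in section \ref{sec:2}. Since $\varepsilon$ is arbitrary, the theorem follows.
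\end{proof}

For $\ell>m$ the congruence on $\ell$ is necessary, since otherwise $\PSL_2(\F_\ell)$ has no element of order $m$.

\begin{theo}\label{main}
The group $\PSL_2(\F_\ell)$ is $\Q$-admissible for all primes $\ell\equiv\pm1\pmod{12}$ outside a set of density zero. For every $a\geq2$, there are infinitely many $\Q$-admissible simple groups whose Sylow $2$-subgroups have order $2^a$.
\end{theo}
\begin{proof}
For $a\geq2$, let $\mathcal L_a$ be the set of primes $\ell$ such that $\ell\equiv\pm1\pmod{3\cdot2^a}$ and $\ell\not\equiv\pm1\pmod{3\cdot2^{a+1}}$. It has density $2^{-a}$, and these sets partition the primes $\ell\equiv\pm1\pmod{12}$. For $\ell\in\mathcal L_a$, the Sylow $2$-subgroups of $\PSL_2(\F_\ell)$ have order $2^a$.

Put $m=3\cdot2^{a-1}$. By Dirichlet's theorem there are two primes $q_1,q_2\equiv2m-1\pmod{6m}$. For all $\ell\in\mathcal L_a$ outside a set of density zero, Theorem \ref{grun} gives a $\PSL_2(\F_\ell)$-extension whose decomposition groups at $q_1$ and $q_2$ have order $3\cdot2^a$. Each of them contains a Sylow $2$-subgroup. The Sylow subgroups of odd order are cyclic, so by Chebotarev's theorem each is the decomposition group of infinitely many unramified primes. By Schacher's criterion, $\PSL_2(\F_\ell)$ is $\Q$-admissible. This proves the second assertion.

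The union of the $\mathcal L_a$ with $a>A$ has density $2^{-A}$. So the exceptional primes $\ell\equiv\pm1\pmod{12}$ have upper density at most $2^{-A}$ for every $A$, which proves the first.
\end{proof}

\begin{rema}\label{lim}
The condition $3\mid m$ is what makes $J$ odd. If $m$ is prime to $3$, then $\varphi_{q_i}(\gamma)=\pm1$, and the solutions of (\ref{good}) come in pairs that differ in the sign $s_{q_i}$. Then $X_p$ has even cardinality and need not contain an odd orbit. For $\ell\equiv\pm5\pmod{12}$, the group $\PSL_2(\F_\ell)$ has no element of order $6$, so no even multiple $m$ of $3$ is available. Our argument does not apply to these primes.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
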